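\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathscr{C}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Improving the Regularity of Vector Fields Which Need Not Span}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha>0$ and let $X_1,\ldots,X_q$ be arbitrary $\Co^\alpha_\loc$ vector fields on a $\Co^{\alpha+1}$ manifold. For $\alpha<\beta\le\alpha+1$ we characterize when some compatible differentiable structure makes them $\Co^\beta_\loc$. We assume nothing about their span or their commutators. For locally transitive families, in particular for H\"ormander vector fields, we obtain a characterization for every $\beta$, with no loss of derivatives. One case is a converse to the theorem on smooth dependence for ODEs: for $\beta>1$, finitely many flows are generated by $\Co^\beta$ vector fields in suitable coordinates if and only if, in suitable coordinates, their compositions of small total time are bounded in $\Co^\beta$. Street and Yao treated vector fields which span the tangent space, and Hart treated a single flow.
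\end{abstract}

\section{Introduction}
Let $\alpha>0$, and let $X_1,\ldots,X_q$ be vector fields of Zygmund-H\"older class $\Co^\alpha_\loc$ on an $n$-dimensional $\Co^{\alpha+1}$ manifold $\Mf$. Their roughness may be partly an artifact of the coordinates. For $\beta>\alpha$ we consider two questions.

\begin{question}\label{Q1}
Does the $\Co^{\alpha+1}$ atlas of $\Mf$ contain a $\Co^{\beta+1}$ atlas in which all the $X_j$ are $\Co^\beta_\loc$?
\end{question}

\begin{question}\label{Q2}
Given $p\in\Mf$, does it contain a chart near $p$ in which all the $X_j$ are $\Co^\beta$?
\end{question}

Street and Yao \cite{SY}, following \cite{SS,St}, answered both when the vector fields span every tangent space. The vector fields of sub-Riemannian geometry, subelliptic equations, and control theory do not span. In this paper we remove the spanning hypothesis.

\subsection{Informal Statement of Results}
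The flow of a $\Co^\beta$ vector field, $\beta>1$, is $\Co^\beta$. In the other direction, differentiating a $\Co^\beta$ flow gives only a $\Co^{\beta-1}$ vector field. We determine when the lost derivative can be recovered for several flows at once.

\begin{thm}\label{Thm:intro}
Let $\beta\in(1,\infty)$ and let $\phi_1,\ldots,\phi_q$ be continuous local flows near $p\in\R^n$. The following are equivalent:
\begin{enumerate}[(i)]
\item After a $\Co^\beta$ change of coordinates near $p$, all the flows are generated by $\Co^\beta$ vector fields.
\item The maps $\phi_{j_N}^{t_N}\circ\cdots\circ\phi_{j_1}^{t_1}$, with $N$ arbitrary and $\sum|t_i|$ small, are uniformly bounded in $\Co^\beta$ near $p$.
\end{enumerate}
\end{thm}

Uniformity in $N$ is essential; see Example \ref{Ex}. Theorem \ref{Thm:intro} is the case $\beta=\alpha+1$ of a criterion valid for all $0<\alpha<\beta\le\alpha+1$, including the range where trajectories are not unique. When $\alpha<1$ it reads as follows. Start three trajectories at $x-h$, $x$, $x+h$, and let them follow the same sequence of vector fields $\pm X_j$. Question \ref{Q2} has an affirmative answer exactly when they always remain in arithmetic progression, up to an error $O(|h|^{\alpha+1})$, for a time comparable to $|h|^{\alpha+1-\beta}$. The criterion can be checked in any chart.

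If the flows move each point to all nearby points, as they do under H\"ormander's condition, they define canonical coordinates. We show that the vector fields can be made $\Co^\beta$, $\beta>1$, if and only if (ii) holds in these coordinates. This settles the remaining range $\beta>\alpha+1$, and it holds even if the change of coordinates is allowed to be any homeomorphism.

\subsection{Relation to Results of Street and Yao, and of Hart}
The proof in \cite{SY}, like that of DeTurck and Kazdan \cite{DK} for metrics, fixes the coordinates by an elliptic equation. Ellipticity comes from the spanning hypothesis. For H\"ormander vector fields of step $r$ one can apply \cite{SY} to the commutators of length at most $r$, but this locates the best $\beta$ only within an interval of length $r-1$. For other families which do not span, \cite{SS,St,Yao} give coordinates on individual leaves, whereas we need coordinates on $\Mf$.

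Canonical coordinates can cost the vector fields a full derivative \cite[Section 8]{SY}. Our results show that they nevertheless detect the optimal regularity, provided one measures the flows.

Hart \cite{Hart} proved that a $C^r$ flow is $C^r$ conjugate to one with a $C^r$ generator, and a similar result for foliations; see also \cite{BM,Dor}. For one flow it suffices to average along the flow. Averaging along one of several noncommuting flows need not improve the others, and a different mechanism is required. Corollary \ref{Cor:bundle} gives a version of Hart's theorem for subbundles which need not be integrable.

\subsection{Scope of the Results}
Our main test involves trajectories. It is therefore less explicit than the test of \cite{SY}, to which it is equivalent when the vector fields span. For $\alpha>1$ we also give a criterion in terms of commutators. The estimates in our local construction depend neither on $q$ nor on a lower bound for any determinant.

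If $\beta>\alpha+1$ and the flows are not locally transitive, Theorem \ref{Thm:intro} reduces the problem to one about flows, but we give no test. That case contains a problem of another kind: a chart which makes $\partial_x,f_1(y)\partial_x,\ldots,f_q(y)\partial_x$ of class $\Co^\beta$ does the same for the arbitrary functions $f_1,\ldots,f_q$.

\section{Function Spaces and Trajectories}
Manifolds are Hausdorff and second countable. In coordinates, a vector field is an $\R^n$-valued function, and $Yf=(Df)Y$ denotes its action on a scalar or vector valued function $f$. We write $\|\cdot\|$ for the $L^\infty$ norm, and $O(\cdot)$ refers to this norm.

\subsection{Zygmund-H\"older spaces}
For $s>0$ and an integer $m>s$, the space $\Co^s$, on a ball or on $\R^n$, has the norm $\|f\|+\sup_{h}|h|^{-s}\|\Delta_h^mf\|$. Different $m$ give equivalent norms, and closed balls in $\Co^s$ are closed under uniform limits. If $\theta\in(0,1]$ and $\theta<s$, then $\Co^s\subset C^{0,\theta}$.

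We use the following standard facts \cite[Section 5]{St}. The space $\Co^s$ is an algebra. If $\sigma>1$ and $0<s\le\sigma$, then composition with a map $F$ is locally bounded on $\Co^s$, with a bound depending on $\|F\|_{\Co^\sigma}$. The inverse of a $C^1$ diffeomorphism of class $\Co^\sigma_\loc$ is $\Co^\sigma_\loc$, with corresponding bounds.

For a Schwartz function $K$ put $K_k=2^{kn}K(2^k\cdot)$. Fix $\psi$ with $\hat\psi=1$ on $|\xi|\le1$ and $\hat\psi=0$ on $|\xi|\ge2$, and set
\[S_kf=\psi_k*f,\qquad P_k=S_{k+1}-S_k.\]
Thus $P_kf$ has spectrum in $2^k\le|\xi|\le2^{k+2}$, and $S_{k+2}P_k=P_k$. We use Bernstein's inequality, the bound $\|f-S_kf\|\lesssim2^{-ks}\|f\|_{\Co^s}$, and its converse: if $f_k$ has spectrum in $|\xi|\lesssim2^k$ and $\|f_k\|\lesssim2^{-ks}$, then $\sum_{k\ge0} f_k\in\Co^s$. See \cite[Chapter 2]{BCD}.

When $k$ is understood, we write $f^\flat=S_{k-3}f$ and $f^\sharp=f-f^\flat$. Then
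\begin{equation}\label{lowlow}
P_kf^\flat=0,\qquad P_k(f^\flat g^\flat)=0.
\end{equation}
For bounded measurable $f$, a Lipschitz vector field $Y$, and $g\in C^{0,\theta}$, we have
\begin{align}
\|K_k*(Yf)-Y(K_k*f)\|&\lesssim\|DY\|\,\|f\|,\label{Fried}\\
\|K_k*(gf)-g\,(K_k*f)\|&\lesssim2^{-k\theta}\|g\|_{C^{0,\theta}}\|f\|.\label{mult}
\end{align}
Here $Yf=\dv(fY)-f\dv Y$ in the sense of distributions. Estimate \eqref{mult} is immediate. Estimate \eqref{Fried} is Friedrichs' lemma: the function on its left equals
\[\int\nabla K_k(x-y)\cdot\big(Y(y)-Y(x)\big)f(y)\,dy-K_k*(f\dv Y)(x).\]

\begin{lemma}\label{Lem:flow}
Let $\sigma>1$. There is $c>0$ with the following property. If $Y_t$ is a vector field on $\R^n$, piecewise constant in $t$, and $\int_0^T\|Y_t\|_{\Co^\sigma}dt\le c$, then its flow $\Psi$ from time $0$ to time $T$ satisfies $\|\Psi-\id\|_{\Co^\sigma}\le1$. Moreover, the flow of a $\Co^\sigma_\loc$ vector field is $\Co^\sigma_\loc$ jointly in time and position.
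\end{lemma}
\begin{proof}
There is $C$ such that $\|Y\circ\Psi\|_{\Co^\sigma}\le C\|Y\|_{\Co^\sigma}$ whenever $\|\Psi-\id\|_{\Co^\sigma}\le1$. If $c\le1/C$, every Picard iterate satisfies the asserted bound, and the iterates converge uniformly. For the last statement, apply the first to a cutoff of the vector field $(s,x)\mapsto(0,sX(x))$, and compose short time flows.
\end{proof}

\subsection{Words and trajectories}
A \emph{word} is a finite list $w$ of \emph{letters} $(j_1,t_1),\ldots,(j_N,t_N)$, with $j_i\in\{1,\ldots,q\}$ and $t_i\in\R$. Its \emph{length} is $|w|=\sum|t_i|$. Cut $[0,|w|]$ into consecutive intervals of lengths $|t_i|$, and let $X_w(t,\cdot)=\operatorname{sgn}(t_i)X_{j_i}$ on the $i$th interval. A \emph{$w$-trajectory} is a solution $\gamma:[0,|w|]\to\Mf$ of $\dot\gamma=X_w(t,\gamma)$. For continuous vector fields, short trajectories exist but need not be unique. Restricting $X_w$ to $[t,|w|]$ defines a \emph{final segment} of $w$. In coordinates we put
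\begin{equation}\label{Ik}
I_k(w,\gamma)=\int_0^{|w|}(P_kX_w)(t,\gamma(t))\,dt .
\end{equation}

\begin{defn}\label{Def:T}
Let $\sigma>1$ and $0<\beta\le\sigma$, and fix an integer $m>\sigma$. Bounded continuous vector fields $X_1,\ldots,X_q$ on $\R^n$ satisfy $T(\sigma,\beta)$ at $p$ if there are a ball $B$ centered at $p$ and $C,t_0>0$ such that
\[\Big|\sum_{l=0}^m(-1)^l\binom ml\gamma_l(|w|)\Big|\le C|h|^\sigma\]
whenever $h\ne0$, $|w|\le t_0|h|^{\sigma-\beta}$, and $\gamma_0,\ldots,\gamma_m$ are $w$-trajectories with $\gamma_l(0)=x+lh\in B$.
\end{defn}

This condition is local. We will see that it depends neither on $m$ nor on the choice of $\Co^\sigma$ coordinates.

Now let $\phi_1,\ldots,\phi_q$ be continuous local flows on a topological $n$-manifold, and put $E_w=\phi^{t_N}_{j_N}\circ\cdots\circ\phi^{t_1}_{j_1}$.

\begin{defn}
\begin{enumerate}[(i)]
\item The flows are \emph{bounded in $\Co^\beta$} near $p$, in a given chart, if there are a coordinate ball $B$ centered at $p$ and $t_0>0$ such that the maps $E_w$, $|w|\le t_0$, send $B$ into the chart and are bounded in $\Co^\beta(B)$.
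\item The flows are \emph{locally transitive} if, for every open set $V$ and $p\in V$, the set of points joined to $p$ by trajectories lying in $V$ is open.
\item A \emph{canonical chart} centered at $p$ is a homeomorphism $\Theta$, from a neighborhood of $0\in\R^n$ to a neighborhood of $p$, of the form
\[\Theta(s)=\psi_1^{s_1}\circ\cdots\circ\psi_n^{s_n}(p),\qquad\psi_i^{s}=E_{w_i}\circ\phi_{j_i}^{s}\circ E_{w_i}^{-1}.\]
If the flows are $C^1$, we call $\Theta$ \emph{nondegenerate} when $D\Theta(0)$ is invertible.
\end{enumerate}
\end{defn}

By the Chow-Rashevskii theorem, H\"ormander vector fields have locally transitive flows.

\section{The Main Results}
\begin{thm}\label{Thm:main}
Let $0<\alpha<\beta\le\alpha+1$, let $X_1,\ldots,X_q$ be any $\Co^\alpha_\loc$ vector fields on a $\Co^{\alpha+1}$ manifold $\Mf$, and let $p\in\Mf$. Choose any chart near $p$, and multiply the $X_j$ by a cutoff equal to $1$ near $p$, so as to regard them as vector fields on $\R^n$. The following are equivalent:
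\begin{enumerate}[(a)]
\item In some $\Co^{\alpha+1}$ chart near $p$, all the $X_j$ are $\Co^\beta$.
\item $T(\alpha+1,\beta)$ holds at $p$.
\end{enumerate}
When $\alpha>1$, they are also equivalent to each of the following:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item There are $C,t_0>0$ such that $|I_k(w,\gamma)|\le C2^{-k(\alpha+1)}$ for all $k\ge0$, all words with $|w|\le t_02^{-k(\alpha+1-\beta)}$, and all $w$-trajectories $\gamma$ starting in a fixed neighborhood of $p$.
\item Near $p$ there are $\Co^\alpha$ vector fields $Z_1,\ldots,Z_n$, linearly independent at each point, such that all the commutators $[X_j,Z_l]$ are $\Co^{\beta-1}$.
\end{enumerate}
If (a) holds at every point, then $\Mf$ has a $C^\infty$ structure, compatible with its $\Co^{\alpha+1}$ structure, in which all the $X_j$ are $\Co^\beta_\loc$.
\end{thm}

If the $X_j$ span, one may choose the $Z_l$ among them, and (d) becomes the commutator condition of \cite{SY}. The next result contains Theorem \ref{Thm:intro}.

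\begin{thm}\label{Thm:flows}
Let $1<\beta<\infty$, and let $\phi_1,\ldots,\phi_q$ be continuous local flows on a topological manifold $\Mf$.
\begin{enumerate}[(i)]
\item The flows are bounded in $\Co^\beta$ near $p$ in a given chart if and only if, after a $\Co^\beta$ change of these coordinates near $p$, they are generated by $\Co^\beta$ vector fields.
\item Suppose the flows are locally transitive. Then $\Mf$ has a $C^\infty$ structure in which they are generated by $\Co^\beta_\loc$ vector fields if and only if every point is the center of a canonical chart in which they are bounded in $\Co^\beta$ near the center. Any two such structures are $\Co^\beta$ compatible.
\item If, in addition, the flows are generated by $C^1$ vector fields for some smooth structure, then every point is the center of a nondegenerate canonical chart, and any such chart may be used in (ii).
\end{enumerate}
\end{thm}

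\begin{cor}\label{Cor:high}
Let $X_1,\ldots,X_q$ be as in Theorem \ref{Thm:main}, and let $\alpha+1<\beta<\infty$. For Question \ref{Q1} to have an affirmative answer, $T(\alpha+1,\alpha+1)$ must hold at every point. Suppose it does, so that the $X_j$ have $C^1$ flows, and suppose these flows are locally transitive. Then the answer is affirmative if and only if, at each point, the flows are bounded in $\Co^\beta$ in one (equivalently, every) nondegenerate canonical chart centered there. If the answer is affirmative for all finite $\beta$, it is affirmative for $\beta=\infty$.
\end{cor}

\begin{cor}\label{Cor:bundle}
Let $1<\alpha<\beta\le\alpha+1$, and let $\mathcal V\subseteq T\Mf$ be any $\Co^\alpha$ subbundle of rank $q$. Choose any chart near $p$ in which $dx^1,\ldots,dx^q$ are independent on $\mathcal V$, and let $X_1,\ldots,X_q$ be the sections of $\mathcal V$ with $X_jx^i=\delta_j^i$ for $i\le q$. Then $\mathcal V$ is $\Co^\beta$ in some $\Co^{\alpha+1}$ chart near $p$ if and only if $X_1,\ldots,X_q$ satisfy $T(\alpha+1,\beta)$ at $p$.
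\end{cor}

\section{The Test, Revisited}
In this section $\sigma>1$ and $0<\beta\le\sigma$. Given a ball $B$ and $C,\delta>0$, call a word $w$ \emph{$(B,C,\delta)$-regular} if there is $\Psi:B\to\R^n$ with
\begin{equation}\label{reg}
\|\Psi\|_{\Co^\sigma(B)}\le C,\qquad|\gamma(|w|)-\Psi(\gamma(0))|\le C\delta^\sigma\quad\text{for every $w$-trajectory $\gamma$ starting in $B$.}
\end{equation}

\begin{lemma}\label{Lem:equiv}
$T(\sigma,\beta)$ holds at $p$ if and only if there are a ball $B$ centered at $p$ and $C,t_0>0$ such that, for all $\delta\in(0,1]$, every word with $|w|\le t_0\delta^{\sigma-\beta}$ is $(B,C,\delta)$-regular.
\end{lemma}
\begin{proof}
Given the second condition, take $\delta=|h|$ and use $|\Delta_h^m\Psi|\lesssim|h|^\sigma$.

Conversely, assume $T(\sigma,\beta)$ on a ball $B$ of radius $r\le 1$, and let $|w|\le t_0\delta^{\sigma-\beta}$. Put $\eta_0=r/(8m)$. We may assume $\delta\le\eta_0$, since otherwise $\Psi=\id$ works with a larger $C$. We treat one coordinate at a time. Let $f(x)$ be the largest $i$th coordinate of an endpoint of a $w$-trajectory starting at $x$. By the Arzel\`a-Ascoli theorem, the maximum is attained and $f$ is upper semicontinuous.

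Fix $\zeta\in C_c^\infty(\{1<|h|<2\})$ with integral $1$, and set
\[A_\eta f(x)=\sum_{l=1}^m(-1)^{l+1}\binom ml\int f(x+l\eta h)\zeta(h)\,dh.\]
This is convolution with the dilate of a fixed smooth kernel, supported in $|y|\le2m\eta$. For $\delta\le\eta\le\eta_0$, Definition \ref{Def:T} gives
\[|\gamma^i(|w|)-A_\eta f(\gamma(0))|\lesssim\eta^\sigma\]
for every $w$-trajectory starting in $\frac34B$. In particular, $f-A_\eta f=O(\eta^\sigma)$ on $\frac34B$. For $\delta\le\eta\le\eta_0/2$, the function
\[g_\eta:=A_\eta f-A_{2\eta}f=A_\eta(f-A_{2\eta}f)-A_{2\eta}(f-A_\eta f)\]
therefore satisfies $|\Delta_h^mg_\eta|\lesssim\min(\eta^\sigma,|h|^m\eta^{\sigma-m})$ and $|g_\eta|\lesssim\eta^\sigma$ on $\frac12B$. Summing over $\eta=\delta,2\delta,4\delta,\ldots$ shows that $A_\delta f$ is bounded in $\Co^\sigma(\frac12B)$. Take it as the $i$th coordinate of $\Psi$.
\end{proof}

\begin{lemma}\label{Lem:nec}
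$T(\sigma,\beta)$ is invariant under $\Co^\sigma$ changes of coordinates, and it implies $T(\sigma,\beta')$ for $0<\beta'\le\beta$. It holds if the $X_j$ are $\Co^\beta$.
\end{lemma}
\begin{proof}
Use Lemma \ref{Lem:equiv}. A local $\Co^\sigma$ diffeomorphism $U$ maps trajectories to trajectories. Extend $U$ from a neighborhood of $p$ to a map in $\Co^\sigma(\R^n;\R^n)$, and replace $\Psi$ by $U\circ\Psi\circ U^{-1}$, using the local inverse. After shrinking $B$ and $t_0$, this preserves \eqref{reg}. Monotonicity in $\beta$ is clear.

Suppose $X_j\in\Co^\beta(\R^n)$, and let $Y_j=S_kX_j$ with $2^{-k}\approx\delta$. Then $\|Y_j-X_j\|\lesssim\delta^\beta$ and $\|Y_j\|_{\Co^\sigma}\lesssim\delta^{\beta-\sigma}$. Let $|w|\le t_0\delta^{\sigma-\beta}$ with $t_0$ small, and let $\Psi$ be the flow of $Y_w$. Lemma \ref{Lem:flow} bounds $\Psi$ in $\Co^\sigma(B)$. Gronwall's inequality gives $|\gamma(|w|)-\Psi(\gamma(0))|\lesssim|w|\delta^\beta\lesssim\delta^\sigma$.
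\end{proof}

\section{The Key Estimate}\label{Sec:key}
Throughout this section, $X_1,\ldots,X_q\in\Co^\rho(\R^n;\R^n)$ with $\rho>0$, and the exponents satisfy
\begin{equation}\label{exps}
0<\theta\le1,\qquad\theta<\sigma-1,\qquad0<\beta\le\min(\sigma,\rho+\theta),\qquad\beta<\sigma\rho.
\end{equation}

\begin{thm}\label{Thm:key}
If $T(\sigma,\beta)$ holds at $p$, there is a diffeomorphism $U$ of $\R^n$, with $U-\id\in\Co^\sigma$, such that all the $U_*X_j$ are $\Co^\beta$ near $U(p)$.
\end{thm}

\subsection{Outline of the proof}
To first order, the change of coordinates $x\mapsto x-v(x)$ replaces $X_j$ by $X_j-X_jv$. To remove the part of $X_j$ at frequency $2^k$, we should solve
\[X_jv_k\approx P_kX_j,\qquad j=1,\ldots,q.\]
This system is overdetermined and need not be elliptic or even hypoelliptic. However, we only need an approximate solution in $L^\infty$. For that, the only obstructions are the line integrals \eqref{Ik}.

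We first bound these integrals using $T(\sigma,\beta)$. We then define $v_k$ by a supremum over trajectories. This device is familiar from McShane's extension theorem \cite{McS} and from the construction of subsolutions in weak KAM theory \cite{FS}. Finally, we assemble the $v_k$ by a recursion in the spirit of Alinhac's paracomposition \cite{Al}.

Let $k$ be large, and put
\[\delta=2^{-k},\qquad\tau=\delta^{\sigma-\beta}\le1,\qquad Y_j=S_lX_j\ \text{ with }2^{-l}\approx\delta^\sigma.\]
Implicit constants do not depend on $k$ or on the words. By \eqref{exps} we have $X_j\in C^{0,\beta/\sigma}$, and so
\begin{equation}\label{Y}
\|Y_j-X_j\|\lesssim\delta^\beta,\qquad\|DY_j\|\lesssim\tau^{-1},\qquad\|Y_j^\sharp\|\lesssim\delta^\rho.
\end{equation}
Let $|w|\le\tau$, and let $\gamma$ and $\tilde\gamma$ be $w$-trajectories of $X$ and of $Y$ with the same starting point. Write $I_k^Y$ for \eqref{Ik} with $Y$ in place of $X$. Gronwall's inequality and \eqref{Y} give
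\begin{equation}\label{compare}
\sup_t|\gamma(t)-\tilde\gamma(t)|\lesssim\tau\delta^\beta=\delta^\sigma,\qquad|I_k(w,\gamma)-I_k^Y(w,\tilde\gamma)|\lesssim\delta^\sigma.
\end{equation}
For the second bound we used $\|P_k(X_j-Y_j)\|\lesssim\delta^\beta$ and $\|DP_kY_j\|\lesssim\tau^{-1}$.

\subsection{The line integral proposition}
\begin{prop}\label{Prop:line}
Given a ball $B$ and $C>0$, there are $t_1,C_1>0$ such that the following holds for all large $k$. If $|w|\le t_1\tau$ and every final segment of $w$ is $(B,C,\delta)$-regular, then
\[|I_k(w,\gamma)|\le C_1\delta^\sigma\quad\text{for every $w$-trajectory $\gamma$ starting in }\tfrac14B.\]
\end{prop}
\begin{proof}
By \eqref{compare}, it suffices to bound $I_k^Y(w,\gamma)$ for a trajectory $\gamma$ of $Y$. If $t_1$ is small, $\gamma$ stays in $\frac12B$.

Put $T=|w|$ and $Y_t=Y_w(t,\cdot)$, and let $F_t$ be the flow of $Y_t$ from time $t$ to time $T$. Then
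\[(\partial_t+Y_t)F_t=0,\qquad F_T=\id,\qquad\|DF_t\|\lesssim1.\]
By the hypothesis and \eqref{compare}, $F_t$ differs on $B$ by $O(\delta^\sigma)$ from a map bounded in $\Co^\sigma(B)$. Choose $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac34B$, and set $f=\chi F$. Uniformly in $t$,
\begin{equation}\label{f}
\|Df\|\lesssim1,\qquad\|f^\sharp\|\lesssim\delta^\sigma,\qquad\|f^\flat\|_{\Co^\sigma}\lesssim1,\qquad(\partial_t+Y_t)f=r,
\end{equation}
where $r$ is bounded and vanishes on $\frac34B$. Hence $P_kr$ and $Dr^\flat$ are $O(\delta^N)$ on $\frac12B$, for every $N$.

We apply $P_k$ to the equation in \eqref{f}. By \eqref{Fried} and \eqref{Y},
\[P_k(Y_tf^\sharp)=Y_tP_kf+O(\tau^{-1}\delta^\sigma)=Y_tP_kf+O(\delta^\beta).\]
Since $Df^\flat$ is bounded in $C^{0,\theta}$, \eqref{lowlow} and \eqref{mult} give
\[P_k(Y_tf^\flat)=P_k\big((Df^\flat)Y_t^\sharp\big)=(Df^\flat)P_kY_t+O(\delta^{\rho+\theta}).\]
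As $\beta\le\rho+\theta$, we obtain
\[(\partial_t+Y_t)P_kf+(Df^\flat)P_kY_t=O(\delta^\beta)\quad\text{on }\tfrac12B.\]
Let $A(t)=Df_t^\flat(\gamma(t))$. Integrating along $\gamma$ and using $\|P_kf\|\lesssim\delta^\sigma$, we find
\begin{equation}\label{J}
J(s):=\int_0^sA(t)\,(P_kY_t)(\gamma(t))\,dt=O(\delta^\sigma),\qquad0\le s\le T.
\end{equation}

It remains to remove $A$. Differentiating the equation in \eqref{f} gives
\[(\partial_t+Y_t)\partial_if^\flat=[Y_t,S_{k-3}]\partial_if-S_{k-3}\big((\partial_iY_t)f\big)+\partial_ir^\flat.\]
By \eqref{Fried}, \eqref{Y}, and \eqref{f}, the right hand side is $O(\tau^{-1})$ on $\frac12B$. So $A$ has total variation $O(t_1)$. Also $A(T)=I+O(\delta)$. For $t_1$ small and $k$ large, $A^{-1}$ is therefore bounded and has bounded total variation. Now $I_k^Y(w,\gamma)=\int_0^TA^{-1}dJ$, and an integration by parts with \eqref{J} completes the proof.
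\end{proof}

\subsection{The existence proposition}
\begin{prop}\label{Prop:pot}
Let $B$ be an open ball and $t_1\in(0,1]$. Suppose that, for all large $k$, we have $|I_k(w,\gamma)|\lesssim\delta^\sigma$ whenever $|w|\le t_1\tau$ and $\gamma$ starts in $B$. Let $\chi\in C_c^\infty(B)$ and $\tilde X_j=\chi X_j$. Then for all large $k$ there is $v_k:\R^n\to\R^n$, with spectrum in $|\xi|\le2^{k+3}$, such that
\begin{equation}\label{L}
\|v_k\|\lesssim2^{-k\sigma},\qquad\|\tilde X_jv_k-P_k\tilde X_j\|\lesssim2^{-k\beta},\qquad1\le j\le q.
\end{equation}
\end{prop}
\begin{proof}
Let $\gamma$ be a $w$-trajectory of $Y$ contained in $B$, of any length. Cut it into pieces of length at most $t_1\tau$, and use \eqref{compare} on each. This gives a constant $C_2$ with
\begin{equation}\label{long}
|I_k^Y(w,\gamma)|\le C_2\big(\delta^\sigma+|w|\delta^\beta\big).
\end{equation}
For $x\in B$ and $1\le i\le n$, define
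\[\varphi^i(x)=\sup\Big\{\big(I_k^Y(w,\gamma)\big)^i-C_2\delta^\beta|w|\Big\}.\]
The supremum is over all words $w$, including the empty word, and all $w$-trajectories of $Y$ which lie in $B$ and end at $x$. By \eqref{long}, $0\le\varphi^i\le C_2\delta^\sigma$. For a fixed $w$, the expression in braces is a continuous function of $x$ on an open set. Thus $\varphi^i$ is lower semicontinuous.

Let $x\in B$ and let $|s|$ be small. Appending the letter $(j,s)$ to a word shows that
\[\varphi^i(e^{sY_j}x)\ge\varphi^i(x)+\int_0^s(P_kY_j)^i(e^{tY_j}x)\,dt-C_2\delta^\beta|s|.\]
Appending $(j,-s)$ at the point $e^{sY_j}x$ gives the opposite inequality, with $+C_2\delta^\beta|s|$ as its last term. Since $Y_j$ is smooth, we may divide by $s$ and let $s\to0$ in the sense of distributions. For $\varphi=(\varphi^1,\ldots,\varphi^n)$ this yields
\[Y_j\varphi=P_kY_j+O(\delta^\beta)\quad\text{on }B,\qquad1\le j\le q.\]

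Extend $\varphi$ by zero and put $\tilde Y_j=\chi Y_j$. By \eqref{mult}, $P_k(\chi Y_j^\sharp)=\chi P_kY_j+O(\delta^{\rho+1})$. By \eqref{lowlow}, $P_k(\chi Y_j^\flat)=P_k(\chi^\sharp Y_j^\flat)$, which is $O(\delta^N)$ for every $N$. Hence
\[\tilde Y_j\varphi=P_k\tilde Y_j+O(\delta^\beta)\quad\text{on }\R^n.\]
Set $v_k=S_{k+2}\varphi$, so that $\|v_k\|\lesssim\delta^\sigma$. By \eqref{Fried},
\[\tilde Y_jv_k=S_{k+2}(\tilde Y_j\varphi)+O(\tau^{-1}\delta^\sigma)=P_k\tilde Y_j+O(\delta^\beta).\]
Finally, $\|\tilde X_j-\tilde Y_j\|\lesssim\delta^\beta$ and $\|Dv_k\|\lesssim\delta^{\sigma-1}\le 1$, so we may replace $\tilde Y_j$ by $\tilde X_j$.
\end{proof}

\subsection{The regularity proposition}
\begin{prop}\label{Prop:sum}
Let $\tilde X_1,\ldots,\tilde X_q\in\Co^\rho(\R^n;\R^n)$. Suppose that for all large $k$ there is $v_k$, with spectrum in $|\xi|\le2^{k+3}$, satisfying \eqref{L}. Then there is a diffeomorphism $U$ of $\R^n$, with $U-\id\in\Co^\sigma$, such that all the $U_*\tilde X_j$ are $\Co^\beta$.
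\end{prop}
\begin{proof}
For a large $k_0$, define
\[U_{k_0}=\id,\qquad U_{k+1}=U_k-(DU_k)v_k.\]
By induction, $DU_k$ has spectrum in $|\xi|\le2^{k+3}$. Bernstein's inequality gives $\|DU_{k+1}-DU_k\|\lesssim2^{k(1-\sigma)}\|DU_k\|$. Since $\sigma>1$, we can choose $k_0$ so that $\|DU_k-I\|\le\frac12$ for all $k$. Then $\|U_{k+1}-U_k\|\lesssim2^{-k\sigma}$. So $U_k$ converges in $C^1$ to a diffeomorphism $U$ of $\R^n$ with $U-\id\in\Co^\sigma$.

Fix $j$ and write $X=\tilde X_j$. The functions $G_k=(DU_k)S_kX$ have spectrum in $|\xi|\lesssim2^k$ and converge uniformly to $XU$. With $W=S_{k+1}X$,
\begin{equation}\label{G}
G_{k+1}-G_k=(DU_k)\big(P_kX-Wv_k\big)-D^2U_k(W,v_k).
\end{equation}
We have $(X-W)v_k=O(2^{-k(\rho+\sigma-1)})$, and $\rho+\sigma-1\ge\beta$. So the first term of \eqref{G} is $O(2^{-k\beta})$, by \eqref{L}.

For the second term, differentiate $(DU_k)W=G_k+(DU_k)P_kX$ to get
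\[D^2U_k(W,\cdot)=DG_k+D\big((DU_k)P_kX\big)-(DU_k)DW.\]
Since $X\in C^{0,\beta/\sigma}$, the last two terms are $O(2^{k(1-\beta/\sigma)})$, and $1-\beta/\sigma\le\sigma-\beta$. Writing $g_k=\|DG_k\|$, we conclude that
\begin{equation}\label{G2}
\|G_{k+1}-G_k\|\lesssim2^{-k\beta}+2^{-k\sigma}g_k.
\end{equation}
Bernstein's inequality now gives $g_{k+1}\le(1+C2^{k(1-\sigma)})g_k+C2^{k(1-\beta)}$. The product of the factors $1+C2^{k(1-\sigma)}$ converges, so
\[g_k\lesssim1+\sum_{0\le l<k}2^{l(1-\sigma)}2^{l(\sigma-\beta)}\lesssim2^{k(\sigma-\beta)}.\]
By \eqref{G2}, $\|G_{k+1}-G_k\|\lesssim2^{-k\beta}$. Thus $XU\in\Co^\beta$. As $\beta\le\sigma$, also $U_*X=(XU)\circ U^{-1}\in\Co^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:key}]
By Lemma \ref{Lem:equiv}, Proposition \ref{Prop:line} applies to all words of length at most $t_1\tau$, after decreasing $t_1$. Apply Proposition \ref{Prop:pot} with $\chi=1$ near $p$, and then Proposition \ref{Prop:sum}.
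\end{proof}

\section{The Proof of the Main Theorem}
Without the spanning hypothesis, two charts in which the $X_j$ are $\Co^\beta$ need not be $\Co^{\beta+1}$ compatible. Passing from Question \ref{Q2} to Question \ref{Q1} therefore requires an argument.

\begin{lemma}\label{Lem:glue}
Let $\sigma>1$ and $0<\beta\le\sigma$, and let $X_1,\ldots,X_q$ be vector fields on a $\Co^\sigma$ manifold $\Mf$. Suppose $\Mf$ is covered by $\Co^\sigma$ charts in which they are $\Co^\beta$. Then they are $\Co^\beta_\loc$ in some $C^\infty$ structure compatible with the $\Co^\sigma$ structure.
\end{lemma}
\begin{proof}
Let $\mathcal A$ consist of the $f\in\Co^\sigma_\loc(\Mf)$ with $X_jf\in\Co^\beta_\loc(\Mf)$ for all $j$. This space is closed under locally finite sums and under composition with smooth functions of several variables. It contains all compactly supported functions which are smooth in one of the given charts. Hence it contains partitions of unity, and it is dense in $C^1(\Mf)$ for the strong topology.

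By Whitney's theorems, there is a $C^1$ diffeomorphism of $\Mf$ onto a closed smooth submanifold $N$ of some Euclidean space. Approximate it by a map with components in $\mathcal A$, and compose with a smooth retraction onto $N$. Diffeomorphisms form an open set in the strong $C^1$ topology; see \cite[Chapter 2]{Hir} for these facts. We thus obtain a $\Co^\sigma$ diffeomorphism $\Mf\to N$ with components in $\mathcal A$. Pull back the smooth structure of $N$. Every smooth function now lies in $\mathcal A$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Put $\sigma=\alpha+1$. Lemma \ref{Lem:nec} gives (a)$\Rightarrow$(b), and Lemma \ref{Lem:glue} gives the last assertion.

(b)$\Rightarrow$(a). Fix $\theta\in(0,1]$ with $\theta<\alpha$, and define
\[\rho_0=\alpha,\qquad\rho_{i+1}=\min\Big(\beta,\ \rho_i+\theta,\ \frac{1+\sigma}2\rho_i\Big).\]
This sequence reaches $\beta$ after finitely many steps. Suppose the $X_j$ are $\Co^{\rho_i}$ in some $\Co^\sigma$ chart near $p$, and cut them off in that chart. By Lemma \ref{Lem:nec}, they satisfy $T(\sigma,\rho_{i+1})$ there. The inequalities \eqref{exps} hold with $(\rho,\beta)$ replaced by $(\rho_i,\rho_{i+1})$. So Theorem \ref{Thm:key} gives a $\Co^\sigma$ chart in which they are $\Co^{\rho_{i+1}}$ near $p$. Induction proves (a).

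Now let $\alpha>1$. Then \eqref{exps} holds with $\rho=\alpha$ and $\theta=1$. Lemma \ref{Lem:equiv} and Proposition \ref{Prop:line} give (b)$\Rightarrow$(c), since (c) is trivial for bounded $k$. Propositions \ref{Prop:pot} and \ref{Prop:sum} give (c)$\Rightarrow$(a). For (a)$\Rightarrow$(d), let the $Z_l$ be the coordinate vector fields of the chart in (a).

(d)$\Rightarrow$(a). Let $Z$ be the matrix with columns $Z_l$. Modify it away from $p$ so that it is invertible on $\R^n$ and constant outside a compact set. Multiply the $X_j$ by a cutoff which equals $1$ near $p$ and is supported where $Z$ is unchanged and (d) holds. Then $[X_j,Z_l]\in\Co^{\beta-1}(\R^n)$, because $\beta-1\le\alpha$.

For $V,V'\in\Co^\alpha$, split $V'=V'^\sharp+V'^\flat$ and use \eqref{Fried} and \eqref{lowlow}. This gives $P_k(VV')=VP_kV'+O(2^{-k\alpha})$. Applying it to both terms of $[X_j,Z_l]$, we get
\[(DP_kX_j)Z=X_j(P_kZ)+O(2^{-k(\beta-1)}).\]
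Let $W_1,\ldots,W_n$ be the columns of $(P_kZ)Z^{-1}$. Since $Z^{-1}$ is Lipschitz,
\[\|W_i\|\lesssim2^{-k\alpha},\qquad\partial_iP_kX_j=X_jW_i+O(2^{-k(\beta-1)}).\]
Choose Schwartz functions $K^i$, with spectrum in $|\xi|\le8$, such that $P_kg=2^{-k}\sum_iK^i_k*\partial_iP_kg$ for all $g$. By \eqref{Fried}, the functions $v_k=2^{-k}\sum_iK_k^i*W_i$ satisfy \eqref{L}. Proposition \ref{Prop:sum} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:bundle}]
Sufficiency follows from Theorem \ref{Thm:main}. For necessity we verify (d). In a chart in which $\mathcal V$ is $\Co^\beta$, take a $\Co^\beta$ basis $V_1,\ldots,V_q$ of $\mathcal V$ and constant vector fields $N_1,\ldots,N_{n-q}$ spanning a complement. All their commutators are $\Co^{\beta-1}$.

Let $\Pi W=W-\sum_{i\le q}(Wx^i)X_i$. This $\Co^\alpha$ tensor is the projection along $\mathcal V$ onto the common kernel of $dx^1,\ldots,dx^q$. As the basis in (d), take $X_1,\ldots,X_q,\Pi N_1,\ldots,\Pi N_{n-q}$. Each of these vector fields sends $x^1,\ldots,x^q$ to constants, so their commutators are fixed by $\Pi$. Thus
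\[[X_j,X_i]=\Pi[X_j,X_i],\qquad[X_j,\Pi N_l]=\Pi[X_j,N_l]-\sum_{i\le q}(N_lx^i)\,\Pi[X_j,X_i].\]
For sections $V,V'$ of $\mathcal V$, the expressions $\Pi[V,V']$ and $\Pi[V,N_l]$ are linear over functions in $V$ and $V'$. So the right hand sides are combinations of $\Pi[V_a,V_b]$ and $\Pi[V_a,N_l]$ with $\Co^\alpha$ coefficients. They are therefore $\Co^{\beta-1}$.
\end{proof}

\section{Canonical Coordinates}
We begin with the classical averaging argument for one flow \cite{BM,Dor,Hart}.

\begin{lemma}\label{Lem:gen}
Let $\beta>1$, and let $\phi$ be a continuous local flow with $\sup_{|t|\le t_0}\|\phi^t\|_{\Co^\beta(B)}<\infty$, where $B$ is a ball centered at $p$. Then near $p$ the flow is generated by a $\Co^{\beta-1}$ vector field whose integral curves are unique.
\end{lemma}
\begin{proof}
By the Arzel\`a-Ascoli theorem, $\phi^t\to\id$ in $C^1_\loc(B)$ as $t\to0$. For small $T>0$, the map $A=T^{-1}\int_0^T\phi^s\,ds$ is therefore a $\Co^\beta$ diffeomorphism near $p$. Put $H=(\phi^T-\id)/T$. Since $A\circ\phi^t=T^{-1}\int_t^{t+T}\phi^s\,ds$, we have $\partial_t(A\circ\phi^t)=H\circ\phi^t$. So $\phi$ is generated by $X=(DA)^{-1}H\in\Co^{\beta-1}$. The vector field $A_*X=H\circ A^{-1}$ is $C^1$, which gives uniqueness.
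\end{proof}

We also use the orbit theorem of Sussmann and Stefan \cite{Sus,Ste}, for $C^1$ vector fields. It states that the set of points joined to $p$ by trajectories is a connected immersed submanifold, whose tangent space at $p$ is spanned by the vectors $((E_w)_*X_j)(p)$. The use of such compositions of flows as charts is standard in realization theory \cite{Jak}.

\begin{lemma}\label{Lem:unique}
Suppose locally transitive flows are generated by $C^1$ vector fields in a chart $\kappa_1$. Then each point of the chart is the center of a nondegenerate canonical chart. Suppose they are also generated by $C^1$ vector fields in a chart $\kappa_2$. Then $\kappa_2\circ\kappa_1^{-1}$ is $C^1$. It is $\Co^\beta_\loc$ if the vector fields are $\Co^\beta_\loc$ in both charts, where $\beta>1$.
\end{lemma}
\begin{proof}
Restrict the flows to an open subset $V$ of the domain of $\kappa_1$, and let $p\in V$. The orbit of $p$ is open, so it has dimension $n$. Choose $n$ vectors $((E_{w_i})_*X_{j_i})(p)$ which form a basis. They are the columns of $D\Theta(0)$ for the corresponding map $\Theta$, which is therefore a nondegenerate canonical chart.

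For the second statement, let $V$ be the intersection of the two domains. Near $\kappa_1(p)$ we have $\kappa_2\circ\kappa_1^{-1}=(\kappa_2\circ\Theta)\circ(\kappa_1\circ\Theta)^{-1}$. Both $\kappa_i\circ\Theta$ are compositions of flows. So they are $C^1$, and in the last case they are $\Co^\beta$ by Lemma \ref{Lem:flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:flows}]
(i) The flows of $\Co^\beta$ vector fields are bounded in $\Co^\beta$ by Lemma \ref{Lem:flow}, and this property survives $\Co^\beta$ changes of coordinates. Conversely, suppose the flows are bounded in $\Co^\beta$ near $p$. By Lemma \ref{Lem:gen}, they are generated by $\Co^{\beta-1}$ vector fields whose trajectories are the flow lines. Hence $T(\beta,\beta)$ holds. Apply Theorem \ref{Thm:main} with $\alpha=\beta-1$.

(ii) Suppose such a structure exists. By Lemma \ref{Lem:unique}, each point is the center of a nondegenerate canonical chart. Every such chart is a $\Co^\beta$ diffeomorphism near $0$, by Lemma \ref{Lem:flow}. So the flows are bounded in $\Co^\beta$ in it, by (i).

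Conversely, suppose the canonical charts exist. By (i), $\Mf$ is covered by charts in which the flows are generated by $\Co^\beta$ vector fields. By Lemma \ref{Lem:unique}, these form a $\Co^\beta$ atlas. Lemma \ref{Lem:glue}, with $\sigma=\beta$, gives the required $C^\infty$ structure. The uniqueness statement is Lemma \ref{Lem:unique}.

(iii) Nondegenerate canonical charts exist by Lemma \ref{Lem:unique}. By the same lemma, the given structure is $C^1$ compatible with any structure as in (ii). So nondegeneracy has the same meaning for both, and the first part of the proof of (ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:high}]
The necessity of $T(\alpha+1,\alpha+1)$ follows from Lemma \ref{Lem:nec}. If it holds, Theorem \ref{Thm:main} gives a compatible smooth structure in which the $X_j$ are $\Co^{\alpha+1}_\loc$, and in particular $C^1$. By Theorem \ref{Thm:flows}, the stated criterion holds if and only if some smooth structure makes the $X_j$ of class $\Co^\beta_\loc$. Such a structure is $\Co^{\alpha+1}$ compatible with the original one, by Lemma \ref{Lem:unique}. Conversely, a $\Co^{\beta+1}$ structure as in Question \ref{Q1} contains such a smooth structure, by Lemma \ref{Lem:glue}.

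Finally, suppose the answer is affirmative for every finite $\beta$. Restrict each nondegenerate canonical chart to a ball on which it is a $C^1$ diffeomorphism. On that ball it is a $\Co^\beta_\loc$ diffeomorphism for the structure belonging to $\beta$, and the $X_j$ are $\Co^{\beta-1}_\loc$ in it. As $\beta$ is arbitrary, these charts form a $C^\infty$ atlas in which the $X_j$ are smooth.
\end{proof}

\section{H\"ormander Vector Fields}
For H\"ormander vector fields, the supremum of the attainable exponents can be found from the powers of words with a bounded number of letters. We use the following property, which does not refer to coordinates:
\begin{quote}
$(\ast)$ There is an integer $L$ such that the endpoints of every sufficiently short $w$-trajectory near $p$ are joined by a trajectory whose word has at most $L$ letters and length at most $L|w|$.
\end{quote}
For H\"ormander vector fields of sufficient finite regularity, $(\ast)$ is a consequence of the ball-box theorem \cite{NSW,MM}.

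\begin{thm}\label{Thm:finite}
Let $\beta>2$, and let $\phi_1,\ldots,\phi_q$ be continuous local flows satisfying $(\ast)$. Suppose that, in some chart near $p$, the powers $(E_w)^N$ are bounded in $\Co^\beta$ on a ball centered at $p$, where $w$ has at most $3L$ letters and $N|w|\le t_0$. Then for every $\beta'\in(2,\beta)$ there is a chart near $p$ in which the flows are generated by $\Co^{\beta'}$ vector fields.
\end{thm}

By Theorem \ref{Thm:flows}, for H\"ormander vector fields the hypothesis on the powers is necessary, in every nondegenerate canonical chart, for the exponent $\beta$ to be attained.

\begin{proof}
By Lemma \ref{Lem:gen}, the flows are generated by $\Co^{\beta-1}$ vector fields, which we cut off. We use Section \ref{Sec:key} with $\sigma=\beta$, $\rho=\beta-1$, and $\theta=1$.

Let $w$ have at most $3L$ letters. A final segment of the repeated word $w^N$ consists of a final segment of $w$ followed by a power of $w$. Its endpoint map is thus bounded in $\Co^\beta$ on a smaller ball. By Proposition \ref{Prop:line},
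\begin{equation}\label{power}
|I_k(w^N,\gamma)|\lesssim2^{-k\beta}\qquad\text{if }N|w|\le t_1
\end{equation}
and $\gamma$ starts near $p$. If $\gamma$ is a closed $w$-trajectory with $0<|w|\le t_1$, we traverse it $N=\lfloor t_1/|w|\rfloor$ times and get
\begin{equation}\label{loop}
|I_k(w,\gamma)|\lesssim|w|\,2^{-k\beta}.
\end{equation}

Now let $w$ be any word of small length. Cut $[0,|w|]$ into $O(1/\eta)$ intervals of length at most $\eta=2^{-k\beta}$. On each interval, replace $w$ by a word with $q$ letters which has the same net time for each vector field. The vector fields $(X_j(x),P_kX_j(x))$ on $\R^n\times\R^n$ are bounded and Lipschitz, uniformly in $k$, and $I_k$ is the increment of the second component of their flow. Each replacement makes an error $O(\eta^2)$, so $I_k$ changes by $O(\eta)$ in total. Adding letters of length zero, we may therefore assume that $w$ has $2^l$ letters, with $l\lesssim k$.

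For each dyadic block $Q$ of letters, use $(\ast)$ to choose a trajectory $\pi_Q$ with the same endpoints as the corresponding part of $\gamma$. If $Q$ is a single letter, let $\pi_Q$ be that part itself. If $Q$ has halves $Q'$ and $Q''$, then $\pi_{Q'}$, $\pi_{Q''}$, and the reverse of $\pi_Q$ form a closed trajectory. It has at most $3L$ letters, and its length is at most $2L$ times that of $Q$.

The integral $I_k$ is additive and changes sign under reversal. Hence $I_k(w,\gamma)$ is the sum of the integrals over these closed trajectories and the integral over $\pi_Q$ for the full block. At each of the $l$ levels, the closed trajectories have total length at most $2L|w|$. By \eqref{power} and \eqref{loop},
\[|I_k(w,\gamma)|\lesssim k2^{-k\beta}\lesssim2^{-k\beta'}.\]
This is condition (c) of Theorem \ref{Thm:main}, with $\alpha=\beta'-1$ and exponent $\beta'$.
\end{proof}

The final example shows that the powers cannot be omitted, and that adjoining commutators does not give the optimal regularity.

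\begin{example}\label{Ex}
Let $\beta>3$. Choose $f\in\Co^\beta_\loc(\R)$, with $f''$ nowhere zero, which is not $\Co^s$ near $0$ for any $s>\beta$. On $\R^3$, the vector fields
\[X_1=\partial_x,\qquad X_2=\partial_y+f'(x+y)\partial_z\]
are $\Co^{\beta-1}_\loc$ and satisfy H\"ormander's condition. Both flows are $\Co^\beta_\loc$ jointly in time and position. So words with a bounded number of letters are bounded in $\Co^\beta$, and the nondegenerate canonical charts are $\Co^\beta$ compatible with the standard one. However, the third coordinate of $(e^{-tX_1}e^{tX_2})^N$ is
\[z+N\big(f(x+y+t)-f(x+y)\big).\]
For $t=a/N$ it converges to $z+af'(x+y)$ as $N\to\infty$. By Theorem \ref{Thm:flows}, no homeomorphism near the origin makes both vector fields $\Co^s$ with $s>\beta-1$. Thus the optimal exponent of the pair is $\beta-1$.

The commutator $X_3=f''(x+y)\partial_z$ has flow $z\mapsto z+tf''(x+y)$. By Lemma \ref{Lem:unique}, any chart which makes $X_1,X_2,X_3$ of class $\Co^s$, with $\beta-2<s\le\beta-1$, is $\Co^s$ compatible with the standard one. This would force $f''\in\Co^s$, which is false. So the spanning family $X_1,X_2,X_3$ has optimal exponent $\beta-2$, one less than that of the pair.
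\end{example}

\end{document}
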